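# On the Choice Between Checks and Partial Replication in Block Designs with Very Low Replication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variety trials often have fewer than two plots per variety. The spare plots go either to a few checks that appear in every block or to second plots of many varieties, and theory has not determined when either choice is optimal. We answer this question for the A-criterion, among all connected block designs, outside a narrow range of block sizes. With block size $k$, $u$ spare plots per block and many blocks, the answer follows a cube law. Partially replicated designs are asymptotically optimal when $2u\le k\le u^3-\frac94u^2$, and augmented designs with $u$ checks are asymptotically optimal when $k\ge u^3+3u^2$. For $u\ge2$, a design that mixes the two beats both just above $k=u^3$, so a transition range of order $u^2$ is unavoidable. Exact optimality has a different threshold. For all large numbers of blocks, the augmented design is the unique A-optimal design when $k\ge\frac32(u+3)^3$, and for $u\ge2$ it is not A-optimal when $k\le\frac32u^3$.

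## 1. Introduction

Early generation breeding trials compare many new varieties with little seed and land. Most varieties receive one plot. The few spare plots must carry all of the information needed to separate variety effects from block effects. Classical optimality theory favors balance and nearly equal replication (Kiefer 1975, Cheng 1978), but gives little guidance when the average replication is below two.

Two designs dominate practice. The augmented design of Federer (1956) places the same few check varieties in every block. The partially replicated (p-rep) design of Cullis et al. (2006) drops the checks and gives a second plot to as many varieties as possible; see also Williams et al. (2011). These designs have mostly been compared by computer search and simulation.

Optimality results are available at the extreme of the range. If there are just enough plots to connect the design, one treatment should occur in every block (Bapat and Dey 1991, Mandal et al. 1991). Krafft and Schaefer (1997) treat a nearly minimal number of plots. Bailey (2007) and Bailey and Cameron (2009, 2013) show that A-optimal designs with very low replication can be far from equireplicate, and draw attention to the problem of describing them. Herzberg and Jarrett (2007) and Haines (2021) study designs formed by adding unreplicated treatments to a replicated core. In lectures on this subject, Bailey has reported calculations for few blocks in which the best core moves toward checks as the blocks grow. We know of no proof that an augmented design with two or more checks, or a p-rep design with many blocks, is optimal among all designs.

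A related line of work treats blocks of size two, where the problem is to minimize the average effective resistance of a graph. Johnson and Walters (2024) reduce that problem to one about rooted graphs and study the competition between stars and regular graphs. The grounding step below is in the spirit of their reduction. Larger blocks add the question of how often a repeated treatment should be repeated.

We make three contributions. First, we give a lower bound on the A-criterion that holds for every connected design. Second, we show that p-rep designs attain it asymptotically below $k=u^3$ and augmented designs attain it above, apart from a transition range of relative width $O(1/u)$. Third, we prove exact optimality of the augmented design and locate the threshold for it at $(\frac32+o(1))u^3$. The optimal design inside the transition range is not determined here. The longer calculations are in the appendices.

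## 2. Block model for trials with low replication

There are $v$ treatments and $b$ blocks of $k$ plots. Plot $p$ lies in block $B(p)$, receives treatment $t(p)$, and has response
$$Y_p=\tau_{t(p)}+\beta_{B(p)}+\varepsilon_p,$$
with fixed effects $\tau,\beta$ and uncorrelated errors of variance $\sigma^2$. Let $N$ be the $v\times b$ incidence matrix, whose entries may exceed one. Let $r_t$ be the replication of treatment $t$ and $R=\operatorname{diag}(r_t)$. A treatment, or any of its plots, is *single* if $r_t=1$ and *repeated* otherwise.

All designs are connected, so $C=R-NN^\top/k$ has rank $v-1$. The average variance of the estimated pairwise differences is $2\sigma^2\Phi/(v-1)$, where
$$\Phi=\operatorname{tr}C^{+}.$$
A design is A-optimal if it minimizes $\Phi$ for the given $(v,b,k)$.

The number of spare plots is $bk-v$. Let $F(k,u)$ be the infimum of $\liminf\Phi/b$ over all sequences of designs with block size $k$, $b\to\infty$ and $(bk-v)/b\to u$. A sequence with $\Phi/b\to F(k,u)$ is *asymptotically A-optimal*. Its efficiency relative to the best design with the same $(v,b,k)$ then tends to one.

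For an integer $u<k$, the **augmented design** has the same $u$ checks in every block and single treatments elsewhere. It has $v=b(k-u)+u$.

For an integer $2u$ with $3\le 2u\le k$, a **regular p-rep design** starts from a connected $2u$-regular graph whose vertices are the blocks. Each edge is a treatment with one plot in each of its two blocks, and all other plots are single. It has $v=b(k-u)$. We use graphs whose second eigenvalue stays bounded away from $2u$ and whose spectral distribution tends to that of the $2u$-regular tree. Random regular graphs have both properties with probability tending to one (McKay 1981, Friedman 2008).

## 3. When to use checks

### 3.1 Within-block and between-block contributions to variance

Let $L=kI_b-N^\top R^{-1}N$, a weighted graph Laplacian on the blocks. For a contrast $x$, the equation $C\tau=x$ is equivalent to $R\tau-N\beta=x$ and $k\beta=N^\top\tau$. Eliminating $\tau$ gives $L\beta=N^\top R^{-1}x$, and hence the standard identity
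$$x^\top C^+x=x^\top R^{-1}x+(N^\top R^{-1}x)^\top L^+(N^\top R^{-1}x).$$
Let $\pi_t$ be row $t$ of $N$ divided by $r_t$, written as a column, and let $\bar\pi=v^{-1}\sum_t\pi_t$. Summing the identity over the contrasts $\tau_t-\bar\tau$ gives the following decomposition.

**Proposition 1 (Variance decomposition).** *For every connected design,*
$$\Phi=\Big(1-\frac1v\Big)\sum_t\frac1{r_t}+\sum_t(\pi_t-\bar\pi)^\top L^+(\pi_t-\bar\pi).\tag{1}$$

For the augmented design, $L=u(I_b-\mathbf 1\mathbf 1^\top/b)$. Its criterion value $\Phi_A$ and the limit $F_A$ of $\Phi_A/b$ are
$$\Phi_A=\Big(1-\frac1v\Big)\Big\{b(k-u)+\frac ub\Big\}+\frac{(k-u)(b-1)}u,\qquad F_A=(k-u)\Big(1+\frac1u\Big).\tag{2}$$

For a regular p-rep design, $2L$ is the Laplacian of the graph, $\bar\pi=\mathbf 1/b$, and $\sum_t\pi_t\pi_t^\top=(k-u)I_b-L/2$. Therefore
$$\Phi=(1-1/v)\,b\,(k-3u/2)+(k-u)\operatorname{tr}L^+-(b-1)/2.$$
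The inverse Laplacian of the $d$-regular tree has diagonal entry $(d-1)/\{d(d-2)\}$, so $\operatorname{tr}L^+/b\to(2u-1)/\{2u(u-1)\}$. Thus $\Phi/b$ tends to
$$F_P=F_A+\frac{k-u^3}{2u(u-1)}.\tag{3}$$
The two designs change order at $k=u^3$. It remains to compare them with every other design.

### 3.2 Lower bound with an increasing number of blocks

We regard the design as an electrical network with one vertex for each treatment and each block, and one unit resistor for each plot (Tjur 1991). We join every block to ground with conductance $\epsilon>0$. The resulting Green matrix is
$$G=M^{-1},\qquad M=\begin{pmatrix}R&-N\\-N^\top&(k+\epsilon)I_b\end{pmatrix}.$$
Its entries are positive, and $G_{ij}\le G_{ii}$ by the maximum principle. Write $x_t=G_{tt}$ and $y_B=G_{BB}$.

Block inversion gives $x_t=1/r_t+\pi_t^\top(L+\epsilon I)^{-1}\pi_t$. On $\mathbf 1^\perp$ we have $L^+\succeq(L+\epsilon I)^{-1}$. The entries of $\bar\pi$ sum to one and are at most $k/v$, so $v|\bar\pi|^2\le k$. Hence (1) yields
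$$\Phi\ge\sum_tx_t-1-k/\epsilon.\tag{4}$$

For a plot $p$ with treatment $t$ in block $B$, define
$$w_p=G_{tB},\qquad s_p=1-(x_t-w_p),\qquad c_p=y_B-w_p\ge0.$$
The diagonal equations of $MG=I$ state that
$$\sum_{p:\,t(p)=t}(1-s_p)=1,\qquad\sum_{p\in B}c_p=1-\epsilon y_B.\tag{5}$$
The $(B,t)$ equation gives $(k+\epsilon)w_p\le kx_t$, so $s_p<1$. By (5), a repeated plot therefore has $0<s_p<1$. A single plot has $s_p=0$, and the $(t,B)$ equation gives $c_p=0$.

The inverse of the $2\times2$ submatrix of $G$ on $\{t,B\}$ is a Schur complement of $M$. The off-diagonal entries of $M$ are nonpositive and its principal submatrices have nonnegative inverses. Hence the off-diagonal entry of this Schur complement is at most $-1$, that is, $w_p\ge x_ty_B-w_p^2$. Dropping subscripts, this reads
$$c^2-(1+y)c+sy\ge0.\tag{6}$$
On a tree, (6) is an equality, and (5)–(6) are a form of the Green function equations of Aomoto (1991).

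We now distribute the criterion over the plots. By (5), $\sum_tx_t=\sum_p(1-s_p)x_{t(p)}$, and
$$(1-s)x=1+y-c+s(s+c-y-2).$$
Also by (5),
$$\sum_ps_p=bk-v,\qquad\sum_{p\text{ repeated}}\Big(s_p-\frac12\Big)=\frac E2,\qquad\text{where }E=\sum_{t:\,r_t\ge3}(r_t-2).$$
For constants $\theta$ and $\nu\ge0$, put $P(s,c,y)=s(\theta+s+c-y)+\nu/2$. Combining these identities with $\sum_{p\in B}c_p\le1$ gives
$$\sum_tx_t+(\theta+2+\nu)(bk-v)-\frac{\nu E}2\ \ge\ b(k-1)+\sum_B\Lambda_B,\tag{7}$$
where
$$\Lambda_B=ky_B+\sum_{p\in B\text{ repeated}}P(s_p,c_p,y_B).$$

To bound $\Lambda_B$, define
$$H(U,s)=\frac{(1-s)(k-1)}{U-1}+\frac{sk}U+\Big(\theta+s+\frac\nu{2s}\Big)U+s-1.$$
Suppose that a constant $h>0$ satisfies, for all $U>1$ and $0<s<1$,
$$H(U,s)\ge h\qquad\text{and}\qquad s(\theta+s-h/k)+\nu/2\ge0.\tag{8}$$

First let $y=y_B\ge h/k$. The coefficient of $y$ in $\Lambda_B$ is $k-\sum_{p\in B}s_p\ge0$, so replacing $y$ by $h/k$ can only lower $\Lambda_B$. The second condition in (8) then gives $\Lambda_B\ge h$.

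Next let $y<h/k$. We claim that each repeated plot satisfies
$$P(s,c,y)\ge c(h-ky).\tag{9}$$
The quadratic in (6) is positive at $c=0$ and negative at $c=s$ and $c=1$. Since $0\le c\le1$, it follows that $c\in[0,c_1]$, where $c_1\in(0,s)$ is the smaller root. Both sides of (9) are affine in $c$, so we need only check the endpoints.

At $c=0$, (9) follows from the second condition in (8). At $c=c_1$, put $U=s/c_1>1$. Equality in (6) gives $y=(1-s)/(U-1)+s/U$, and substitution gives $P/c_1+ky=H(U,s)\ge h$. This proves (9).

Summing (9) over the block and using (5),
$$\Lambda_B\ge ky+(1-\epsilon y)(h-ky)=h-\epsilon y(h-ky)\ge h-\frac{\epsilon h^2}{4k}.$$
We insert this in (7) and (4) and choose $\epsilon=2k/(h\sqrt b)$.

**Proposition 2 (Lower bound for all designs).** *If $\theta$, $\nu\ge0$ and $h>0$ satisfy (8), then every connected design with block size $k$ satisfies*
$$\Phi\ge b(k-1+h)-(\theta+2+\nu)(bk-v)+\frac{\nu E}2-1-h\sqrt b.\tag{10}$$

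The search over designs has thus been replaced by two inequalities in at most two real variables.

### 3.3 Block size threshold

The augmented design corresponds to $(U,s)=(u,1)$ and the p-rep design to $(U,s)=(u,\frac12)$. We choose the constants so that $H$ is minimized at the relevant point. For the augmented design, take
$$\nu=0,\qquad\theta=\frac k{u^2}-1,\qquad h=\frac{2k}u.\tag{11}$$
For the p-rep design, put $\gamma=\frac{k-1}{2(u-1)^2}+\frac k{2u^2}$ and take
$$\nu=\frac{u^3-k}{2u^2(u-1)},\qquad\theta=\gamma-\frac12-\nu,\qquad h=\frac{(k-1)(2u-1)}{2(u-1)^2}+\frac ku-\frac12.\tag{12}$$
The quantity $k-1+h-(\theta+2+\nu)u$ equals $F_A$ under (11) and $F_P$ under (12). Appendix A verifies (8) in the ranges stated next. Proposition 2 then gives the lower bounds, and (2)–(3) show that they are attained.

**Theorem 1 (Asymptotically optimal designs).**

*(a) Suppose $u\ge2$, $k\ge2u$ and*
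$$4k(u^3-k)(u-1)^3\ge\{(3u-2)k-u^3\}^2.\tag{13}$$
*Then $F(k,u)\ge F_P$. If $2u$ is an integer, regular p-rep designs are asymptotically A-optimal, and every asymptotically A-optimal sequence has $E=o(b)$.*

*(b) Suppose $u\ge1$ and*
$$k\ge\frac{4u^3(u+2)}{4u-1}.\tag{14}$$
*Then $F(k,u)\ge F_A$. If $u$ is an integer, augmented designs are asymptotically A-optimal.*

The assertion about $E$ holds because (13) forces $\nu>0$ in (10). In case (a), therefore, no optimal sequence can spend a positive fraction of its plots on checks, or on any treatments with three or more plots.

Appendix A shows that (13) holds when $u\ge3$ and $2u\le k\le u^3-\frac94u^2$. Condition (14) holds when $k\ge u^3+3u^2$. Appendix C gives a design with $u-1$ checks and a cycle of twice-replicated treatments that beats the augmented design whenever $u<k\le u^3+\frac12u^2$. Together with (3), these facts give the threshold.

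**Corollary 1 (Cube law).** *Let $u\ge2$ be an integer and $k\ge2u$.*

*(a) Regular p-rep designs are asymptotically A-optimal if $k\le u^3-\frac94u^2$, and are not if $k\ge u^3$.*

*(b) Augmented designs are asymptotically A-optimal if $k\ge u^3+3u^2$, and are not if $k\le u^3+\frac12u^2$.*

The exponent has a simple interpretation. Using all $u$ spare plots as second plots reduces the first sum in (1) by about $u/2$ per block. It also ties each block to a few noisy neighbors instead of to the whole trial. This raises the variance of each block effect by about $\sigma^2/(2u^2)$, a cost borne by about $k$ varieties. The two effects balance when $k\approx u^3$.

## 4. Exact optimality of the augmented design

An asymptotically optimal design may still be improved by a bounded amount. For the augmented design, one can use $u+1$ checks and omit one from each block. This frees one plot, which can be used to replicate one new variety. Appendix C shows that, for $u\ge2$, the resulting change in $\Phi$ tends to
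$$\frac{k-u}{u(u^2-1)}-\frac32-\frac1{u+1}-\frac1{2u}.\tag{15}$$
This is negative when $k\le\frac32u^3$, since the first term is then at most $\frac32+\frac1{2(u^2-1)}$.

Appendix B shows that, to leading order in $u$, no other departure from the augmented design survives to a larger block size. The proof uses the fact that the number of repeated plots in a block is an integer.

**Theorem 2 (Exact A-optimality).** *Let $1\le u<k$ be integers and $v=b(k-u)+u$. There is a $b_0=b_0(k,u)$ such that the following hold for all $b\ge b_0$.*

*(a) If $k\ge\frac32(u+3)^3$, the augmented design is the unique A-optimal design, up to relabeling.*

*(b) If $u\ge2$ and $k\le\frac32u^3$, the augmented design is not A-optimal.*

For large $u$ and block sizes between about $u^3$ and $\frac32u^3$, the efficiency of the augmented design thus tends to one although the design is not optimal.

## 5. Numerical illustration

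Table 1 evaluates conditions (13) and (14).

**Table 1.** Block sizes for which Theorem 1 identifies an asymptotically A-optimal design.

| Spare plots per block, $u$ | p-rep optimal | Designs tie, $k=u^3$ | Augmented optimal |
|---|---|---|---|
| 2 | $k=4$ | 8 | $k\ge19$ |
| 3 | $6\le k\le14$ | 27 | $k\ge50$ |
| 4 | $8\le k\le38$ | 64 | $k\ge103$ |
| 5 | $10\le k\le82$ | 125 | $k\ge185$ |
| 6 | $12\le k\le151$ | 216 | $k\ge301$ |

With $k=20$ and $u=4$, a p-rep design gives a second plot to a quarter of the varieties and is asymptotically optimal. Here $F_P=18.17$ and $F_A=20$, so using four checks instead raises the average variance by 10%.

With $k=40$ and $u=2$, the augmented design is asymptotically optimal. Here $F_A=57$ and $F_P=65$, so partial replication raises the average variance by 14%.

## 6. Discussion

The choice between the two standard designs depends on the number of spare plots per block, and not only on the proportion of spare plots. If that proportion is fixed and the blocks are large, $u^3$ far exceeds $k$ and partial replication is optimal. Checks are optimal when large blocks have only a few spare plots. The criterion weights all pairwise comparisons equally, so the results do not address trials in which comparisons with named controls are of special interest.

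Several cases remain open. We have not found the optimum between (13) and (14), where Corollary 1 shows that other designs can win. The lower bounds in Theorem 1 hold for real $u$, but we have shown that they are attained only when $2u$ is an integer in part (a) and when $u$ is an integer in part (b). The constant $b_0$ is not explicit, and the sufficient condition in Theorem 2 is conservative for small $u$.

Random block effects are a natural next step. The conductance $\epsilon$ is then the ratio of the error variance to the block variance, and (5) and (6) continue to hold. Spatially correlated errors would require a different argument.

## Appendix A. Verification of the conditions for the lower bound

### A.1 Augmented designs

Use (11) and put $x=k/u^2$. By (14), $x\ge u+2$, so $\theta-h/k=x-1-2/u\ge0$. This gives the second condition in (8).

Since $\nu=0$, the function $H$ is affine in $s$, and it suffices to check the endpoints:
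$$H(U,1)=\frac kU+\frac{kU}{u^2}\ge h,$$
$$H(U,0)=\frac{k-1}{U-1}+\theta U-1\ge2\sqrt{(k-1)\theta}+\theta-1.$$
The last expression is at least $h=2ux$ exactly when
$$4(u^2x-1)(x-1)\ge\{(2u-1)x+2\}^2.$$
This reduces to $(4u-1)x\ge4u(u+2)$, which is (14).

### A.2 Partially replicated designs

Use (12), and put $\delta=U-u$ and $\eta=s-\frac12$. We substitute into $H$ the exact expansions
$$\frac1{U-1}=\frac1{u-1}-\frac\delta{(u-1)^2}+\frac{\delta^2}{(u-1)^2(U-1)},$$
$$\frac1U=\frac1u-\frac\delta{u^2}+\frac{\delta^2}{u^2U},\qquad\frac1{2s}=1-2\eta+\frac{2\eta^2}s.$$
The choices of $\theta$ and $\nu$ cancel the terms linear in $\delta$ and in $\eta$, respectively, and $H(u,\frac12)=h$. What remains is
$$H(U,s)-h=\frac{2\nu U\eta^2}s+\chi\eta\delta+\delta^2\left\{\frac{(1-s)(k-1)}{(u-1)^2(U-1)}+\frac{sk}{u^2U}\right\},$$
where
$$\chi=\frac{k-1}{(u-1)^2}-\frac k{u^2}+1-2\nu=\frac{(3u-2)k-u^3}{u^2(u-1)^2}.$$

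Since $k\ge2u$, we have $(k-1)/(u-1)^2\ge k/u^2$, so the term in braces is at least $k/(u^2U)$. Using also $s<1$,
$$H(U,s)-h\ge2\nu U\eta^2+\chi\eta\delta+\frac{k\delta^2}{u^2U}.$$
The right side is nonnegative if $\chi^2\le8\nu k/u^2$, which is (13). This proves the first condition in (8).

For the second condition, note that $s^2+\nu/2\ge s\sqrt{2\nu}$. It therefore suffices to show $2(\gamma-h/k)\ge(1-\sqrt{2\nu})^2$, and the right side is at most $(1-2\nu)^2$. Direct calculation gives
$$2\Big(\gamma-\frac hk\Big)=\frac{(k-1)(k-2u+1)}{k(u-1)^2}+\frac{(k-u)^2}{ku^2}\ge\frac{(k-u)^2}{ku^2},$$
$$1-2\nu=\frac{k-u^2}{u^2(u-1)}.$$
If $k\ge u^2$, then $0\le1-2\nu\le1$. Since $u\ge2$,
$$(1-2\nu)^2\le1-2\nu\le\frac{k-2u}{u^2}\le\frac{(k-u)^2}{ku^2}.$$
If $2u\le k<u^2$, then $|1-2\nu|\le1/u$, while $(k-u)^2/k\ge u/2\ge1$. The required inequality holds in both cases.

Finally, the left side of (13) minus its right side is a concave quadratic in $k$. Its values at $k=2u$ and $k=u^3-\frac94u^2$ are
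$$u^2\{8(u^2-2)(u-1)^3-(u^2-6u+4)^2\}\qquad\text{and}\qquad\tfrac9{16}u^5(20u^2-61u+32).$$
Both are positive for $u\ge3$; for the first, use $|u^2-6u+4|\le u^2$. Hence (13) holds between these values of $k$. For $u=2$ the range in Corollary 1(a) is empty.

## Appendix B. Proof of exact optimality

We prove Theorem 2(a). Constants in $O(\cdot)$ depend only on $k$ and $u$. Let $b\ge2$.

### B.1 Block summaries

Suppose block $B$ has $u+z_B$ repeated plots. Summing over those plots, define
$$\alpha_B=\sum\frac1r,\qquad q_B=\sum\frac1{r^2},\qquad o_B=\alpha_B-q_B,\qquad U_B=\sum\Big(1-\frac1r\Big),$$
where $r$ is the replication of the plot's treatment. Put $\delta_B=U_B-u=z_B-\alpha_B$.

Connectedness gives $U_B\ge\frac12$. Since each $r\ge2$, we have $\alpha_B\le2o_B\le U_B$. Moreover $\sum_BU_B=bk-v=u(b-1)$, so
$$\sum_B\delta_B=-u,\qquad\sum_B\alpha_B=u+\sum_Bz_B.\tag{B.1}$$
The sum $\sum_B\alpha_B$ is the number of repeated treatments.

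Write $D=\operatorname{diag}(U_B)$ and $L=D-W$. The entry $W_{BB'}$ is the sum of $1/r$ over ordered pairs of distinct plots, the first in $B$ and the second in $B'$, that carry the same treatment. The matrix $W$ is symmetric and nonnegative, with row sums $U_B$.

Fix a large constant $\rho$, to be chosen in terms of $k$ and $u$. Let $W'$ and $o'_B$ be the contributions to $W$ and $o_B$ from treatments with $r\le\rho$. Then $0\le o_B-o'_B\le k/\rho$. Call $B$ *regular* if $z_B=0$ and $o'_B=0$, and let $I$ be the number of irregular blocks.

### B.2 Lower bound from test vectors

In the second sum of (1), keep only the single treatments. Block $B$ has $k-u-z_B$ of them, each with $\pi_t$ equal to the unit vector $e_B$. For any vector $f$,
$$(e_B-\bar\pi)^\top L^+(e_B-\bar\pi)\ge2f^\top e_B-f^\top Lf-2f^\top\bar\pi.$$
Take $f=(e_B+g)/U_B$ with $g=D^{-1}W'e_B$, and put
$$T_B=g^\top Dg=\sum_{B'}\frac{(W'_{BB'})^2}{U_{B'}}\le U_B.$$
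Since $e_B^\top Wg\ge T_B$ and $W$ is nonnegative,
$$2f^\top e_B-f^\top Lf=\frac{U_B+W_{BB}+2e_B^\top Wg-T_B+g^\top Wg}{U_B^2}\ge\frac1{U_B}+\frac{T_B}{U_B^2}.\tag{B.2}$$
The last expression is at most $2/U_B$. Multiplying it by $k-u-z_B$ instead of $k-u$ therefore loses at most $2(z_B)_+/U_B$.

Next consider the terms $f^\top\bar\pi$, where $\bar\pi_B=(k-U_B)/v$. For a regular block, $g=0$ and
$$v(k-u)f^\top\bar\pi=(k-u)^2/u+O(\alpha_B).$$
For every block, the entries of $f$ are nonnegative and sum to at most $4$. By (B.1), $\sum_B\alpha_B\le u+kI$. Hence these terms subtract at most
$$2(k-u)/u+O\{(I+1)/b\}$$
in total.

To sum the terms $T_B/U_B^2$, put
$$\bar u=u+1,\qquad\omega_B=\min\{3(\delta_B-1)_+/\bar u,\ 2\}.$$
Then $(U_B/\bar u)^{-3/2}\ge1-\omega_B/2\ge0$. Consequently,
$$\frac12\Big(\frac1{U_B^2U_{B'}}+\frac1{U_{B'}^2U_B}\Big)\ge(U_BU_{B'})^{-3/2}\ge\frac1{\bar u^3}\Big(1-\frac{\omega_B+\omega_{B'}}2\Big).$$
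The square $(W'_{BB'})^2$ is at least the sum of $1/r^2$ over the pairs of plots that define $W'_{BB'}$. Each plot has $r-1$ partners, so
$$\sum_B\frac{T_B}{U_B^2}\ge\frac1{\bar u^3}\sum_Bo'_B(1-\omega_B).$$

The remaining terms are
$$\Big(1-\frac1v\Big)\sum_t\frac1{r_t}\ge b(k-u)-1+\sum_B(q_B-z_B)$$
and, by (B.1),
$$\sum_B\frac1{U_B}=\frac{b+1}u+\sum_B\frac{\delta_B^2}{u^2U_B}.$$
From (2), $\Phi_A=b(k-u)-1+(k-u)(b-1)/u+O(1/b)$. Collecting terms, with $\kappa=(k-u)/\bar u^3$, gives
$$\Phi\ge\Phi_A+\sum_B\psi_B-O\{(I+1)/b\},\tag{B.3}$$
where
$$\psi_B=\kappa\Big\{\frac{\bar u^3\delta_B^2}{u^2U_B}+o'_B(1-\omega_B)\Big\}+q_B-z_B-\frac{2(z_B)_+}{U_B}.$$

### B.3 Cost of an irregular block

We drop the subscript $B$. If $z\le0$, then $\omega=0$ and $\psi\ge q-z$. This is nonnegative for a regular block and at least $\rho^{-2}$ for an irregular one.

Suppose $z\ge1$, and define
$$Q=\frac{\bar u^3\delta^2}{u^2U}+o(1-\omega),\qquad S=\delta_++o.$$
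Since $z=\delta+\alpha\le\delta+2o$, we have $S\ge\frac12$. We also have $z/U\le2S/u$. For $\delta\ge0$ this follows from $U\ge u$. For $\delta<0$, we have $2o\le U<u$, and so $z/U\le(2o+\delta)/(u+\delta)\le2o/u$. As $z-q=\delta+o\le S$, it follows that
$$\psi\ge\kappa Q-(1+4/u)S-\kappa k/\rho.\tag{B.4}$$
We now show that $Q\ge\frac23S$.

*Case $\delta\le0$.* Here $Q\ge o=S$.

*Case $0<\delta\le1$.* Here $Q\ge\delta^2+o$, so it suffices to prove $o\ge2\delta-3\delta^2$. If $\alpha\ge\frac23$, then $o\ge\frac13\ge2\delta-3\delta^2$. Otherwise the integer $z=\delta+\alpha$ equals $1$, and there are two possibilities.

- If $\alpha\le\frac12$, then $\delta\ge\frac12$ and $o\ge\alpha-\alpha^2=\delta(1-\delta)\ge2\delta-3\delta^2$.
- If $\alpha=\frac12+x$ with $0<x<\frac16$, then $q\le\frac14+x^2$, because each summand of $\alpha$ is at most $\frac12$. Hence $o\ge\frac14+x-x^2\ge\frac14+x-3x^2=2\delta-3\delta^2$.

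*Case $\delta>1$.* We have $U=\bar u+\delta-1$. Treating $\delta-1\le2\bar u/3$ and $\delta-1>2\bar u/3$ separately gives $U\omega\le5(\delta-1)$. Since $\omega\le2$ and $o\le U/2$,
$$o\Big(\omega-\frac13\Big)\le\frac56o\omega\le\frac{25}{12}(\delta-1).$$
Therefore
$$\frac{Q-\frac23S}\delta\ge\frac{\bar u^3\delta}{u^2(u+\delta)}-\frac{11}4+\frac{25}{12\delta}.$$
The first term on the right increases with $\delta$. It is at least $\min(\delta,3)$, because $\bar u^3\ge u^2(u+3)$. The right side is then positive, since $3>\frac{11}4$ and $\delta+25/(12\delta)\ge5/\sqrt3>\frac{11}4$.

The hypothesis $k\ge\frac32(u+3)^3$ implies $\kappa>\frac32(1+4/u)$, as one sees by expanding $(u+1)^3(u+4)/u$. By (B.4),
$$\psi\ge\tfrac12\{\tfrac23\kappa-1-4/u\}-\kappa k/\rho.$$
We fix $\rho$ large enough that this is positive. Every irregular block now has $\psi_B\ge c_0$ for some $c_0=c_0(k,u)>0$. By (B.3), $\Phi>\Phi_A$ whenever $I\ge1$ and $b$ is sufficiently large.

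### B.4 Designs with no irregular block

If $I=0$, every block has $k-u$ single plots. By (B.1) there are exactly $u$ repeated treatments. They occupy $ub$ plots, so their values of $1/r_t$ sum to at least $u/b$.

The second sum in (1) is at least $(k-u)\operatorname{tr}L^+$, and
$$\operatorname{tr}L^+\ge\frac{(b-1)^2}{\operatorname{tr}L}=\frac{(b-1)^2}{u(b-1)-\operatorname{tr}W}\ge\frac{b-1}u.$$
Thus $\Phi\ge\Phi_A$. Equality requires $\operatorname{tr}W=0$, so that no treatment occurs twice in a block. Each block then contains all $u$ repeated treatments, and the design is the augmented design. ∎

## Appendix C. Designs that improve on the augmented design

Throughout, $u\ge2$ is an integer and $k>u$.

### C.1 Checks combined with a cycle

Put $u-1$ checks in every block. Arrange the blocks in a cycle, and let each consecutive pair share one treatment with two plots. Fill the other $k-u-1$ plots of each block with single treatments. Then $(bk-v)/b\to u$ and $\bar\pi=\mathbf 1/b$.

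At each nonzero Fourier frequency $\phi$, the matrix $L$ has eigenvalue $u-\cos\phi$, and $\sum_t\pi_t\pi_t^\top$ has eigenvalue $k-u-1+(1+\cos\phi)/2$. The average of $1/(u-\cos\phi)$ over the circle is $(u^2-1)^{-1/2}$. Thus (1) gives
$$\frac\Phi b\to k-u-1+\frac{k-(u+1)/2}{\sqrt{u^2-1}}.$$
This is less than $F_A$ exactly when
$$k<\tfrac12u(u+1)\big(u+\sqrt{u^2-1}\big).$$
Since $\sqrt{u^2-1}>u-1/u$, the right side exceeds $u^3+\frac12u^2$.

### C.2 One additional check

Take $u+1$ checks and divide the blocks as evenly as possible into $u+1$ classes. Blocks in class $j$ contain every check except the $j$th. Give one further treatment a plot in each of two blocks $B,B'$ of the same class, and make all other plots single. Then $v=b(k-u)+u$. Put
$$e_\pm=(e_B\pm e_{B'})/\sqrt2.$$

We have $L=uI_b-K+e_-e_-^\top$, where $K=\sum r_t\pi_t\pi_t^\top$ is summed over the checks and $Ke_-=0$. The nonzero eigenvalues of $K$ are those of a $(u+1)\times(u+1)$ Gram matrix with unit diagonal, whose off-diagonal entries tend to $(u-1)/u$. One of them equals $u$, with eigenvector $\mathbf 1$, and the other $u$ tend to $1/u$.

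The nonzero eigenvalues of $L$ therefore consist of $u$ values tending to $u-1/u$, the value $u+1$, and $b-u-2$ copies of $u$. It follows that
$$\operatorname{tr}L^+=\frac{b-1}u+\frac1{u(u^2-1)}+o(1),\qquad e_-^\top L^+e_-=\frac1{u+1},\qquad e_+^\top L^+e_+\to\frac1u.$$

The checks and the centering at $\bar\pi$ contribute $o(1)$ to the second sum in (1), because $L^+$ is bounded, $|\pi_t|^2=O(1/b)$ for a check, and $v\bar\pi$ is within bounded distance of a multiple of $\mathbf 1$. The other treatments satisfy
$$\sum\pi_t\pi_t^\top=(k-u)I_b-e_-e_-^\top-\tfrac12e_+e_+^\top.$$
Finally, $\sum_t1/r_t=b(k-u)-\frac32+o(1)$. Substituting in (1) and subtracting (2) gives (15), which proves Theorem 2(b). ∎
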